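# Recognising and Minimising Good-for-MDPs Automata is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-MDPs (GFM) automata are the counterpart of good-for-games automata for Markov decision processes. They lie between good-for-games automata, whose minimisation is NP-complete, and nondeterministic automata, whose minimisation is PSPACE-complete. Recognising and minimising GFM automata were known to be PSPACE-hard, and their exact complexity was open.

We prove that both problems are EXPTIME-complete, with acceptance on states or on transitions. Minimisation remains EXPTIME-complete when the input is a deterministic parity automaton. We also prove, without any complexity assumption, that no polynomial time algorithm minimises $n$-state GFM automata up to a factor $o(n/\log^4 n)$.

## 1 Introduction

A nondeterministic automaton can stand in for a deterministic one if its choices can be made while the input is being produced. Good-for-games (GFG) automata [8] allow this when an opponent produces the input. Good-for-MDPs (GFM) automata [6] allow it when a finite Markov decision process does. GFM Büchi automata recognise all $\omega$-regular languages, and they are used in probabilistic model checking and reinforcement learning; see [13] for a survey.

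For any such class one wants to know how hard it is to recognise its members and to make them small. Schewe [15] showed that minimising GFG automata with state based acceptance is NP-complete, as it is for deterministic automata [14]. With acceptance on transitions, the problem is tractable for GFG Co-Büchi automata [2] and NP-hard for GFG Büchi automata [1]. GFG parity automata with a fixed number of priorities can be recognised in polynomial time [12].

Less was known for GFM automata. Schewe, Tang, and Zhanabekova [16] proved that recognition is PSPACE-hard and in EXPTIME, and posed the gap as an open problem. They also proved that minimisation is PSPACE-hard. Recent work on state reduction therefore takes a detour through GFG automata [17].

We show that both problems are EXPTIME-complete. Unless PSPACE = EXPTIME, minimising GFM automata is thus harder than minimising unrestricted nondeterministic automata. We further show that an efficient algorithm can improve on the trivial approximation ratio $n$ by at most a polylogarithmic factor. This result is unconditional. For nondeterministic automata, a statement of this kind would separate P from PSPACE.

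The construction also settles a membership question for alternating automata, a direction raised in [15]. Deciding whether the nondeterminism of an alternating Büchi automaton is good-for-games was known to lie between PSPACE and EXPTIME [4]. We show that it is EXPTIME-complete.

Several ingredients are borrowed. Checking a computation with many small automata goes back to Kozen [11], and encoding alternation in a game against their product is familiar from simulation problems [7]. That a GFM automaton can retry a finite test until it succeeds is used in [16]. Forcing states into a minimal automaton by test words follows Jiang and Ravikumar [10]. Our main addition is a game in which an automaton can predict one query per round if an alternating machine rejects, while it must be prepared for all $m$ possible queries if the machine accepts. This turns the outcome of the computation into an exponential gap in size.

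## 2 Automata

### 2.1 Nondeterministic Automata

An *automaton* has a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state, a set $\Delta\subseteq Q\times\Sigma\times Q$ of transitions, and a family of *accepting* subsets of $\Delta$. A run on an $\omega$-word is accepting if the transitions it takes infinitely often form an accepting set. A run that finds no transition *blocks* and rejects. Two automata are *equivalent* if they accept the same words.

In a *parity* automaton, transitions have priorities, and a set is accepting if its highest priority is even. In a *Büchi* automaton, some transitions are *marked*, and a set is accepting if it contains a marked transition. A Büchi automaton is *state based* if the marked transitions are those entering a set of final states. It is *limit deterministic* if there is no nondeterminism in the states reachable from the sources of marked transitions.

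Every Büchi automaton can be made state based with twice as many states, by remembering whether the last transition was marked. The same works for priorities. This puts the runs in bijection and preserves all properties of automata considered below.

We write NFA and DFA for automata on finite words. A *resolver* selects each transition as a function of the letters read so far, including the current one. We write $[m]$ for $\{1,\dots,m\}$.

### 2.2 Good-for-MDPs Automata

We follow [6, 16]. Markov decision processes (MDPs) and Markov chains are finite, have an initial state, and carry a letter on every state. In the product of an MDP with an automaton, a strategy sees the history up to the current state of the MDP. It selects an action together with a transition that reads the letter of this state. Only then is the next state drawn.

An automaton is *good-for-MDPs* if, for every MDP, the optimal probability of producing an accepting run in the product equals the optimal probability of producing a word of its language.

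**Theorem 2.1** [16]. *A Büchi automaton is GFM if, and only if, this equality holds for all Markov chains. Whether a Büchi automaton is GFM can be decided in exponential time.*

We also use a standard fact [3]. Almost surely, a Markov chain enters a bottom strongly connected component (a *bottom component*) and traverses every finite path of that component infinitely often.

## 3 Main Result

**Theorem 3.1.** *The following problems are EXPTIME-complete, both for state based and for transition based acceptance.*

1. *Given a Büchi automaton, is it GFM?*
2. *Given a GFM Büchi automaton and a number $k$, does it have an equivalent GFM Büchi automaton with at most $k$ states?*
3. *Given a deterministic parity automaton and a number $k$, does it have an equivalent GFM Büchi automaton with at most $k$ states?*

*Problems 1 and 2 are hard over a fixed alphabet. Problem 1 is hard for limit deterministic automata that all recognise the language "infinitely many $\#$".*

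In Problem 2, as in [15], the input is promised to be in the class.

For a GFM automaton $\mathcal A$, let $\mathrm{opt}(\mathcal A)$ be the least number of states of an equivalent state based GFM Büchi automaton. Let $\mathrm{opt}_*(\mathcal A)\le\mathrm{opt}(\mathcal A)$ be the least number of states of an equivalent GFM automaton with any acceptance condition.

**Theorem 3.2.** *There is an alphabet with the following property. If $f(n)=o(n/\log^4 n)$, then no polynomial time algorithm computes, for every state based GFM Büchi automaton $\mathcal A$ with $n$ states over this alphabet, a number between $\mathrm{opt}_*(\mathcal A)$ and $f(n)\cdot\mathrm{opt}(\mathcal A)$.*

In particular, no polynomial time algorithm produces an equivalent GFM automaton of such a size, even if it may change the acceptance condition.

The upper bounds are in Section 4 and the lower bounds in Section 5.

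## 4 Inclusion in EXPTIME

The following construction is standard.

**Lemma 4.1.** *A deterministic parity automaton with $n$ states and $d$ priorities has an equivalent state based GFM Büchi automaton with at most $2n(d+1)$ states.*

**Proof.** Take an unmarked copy of the automaton. For each even priority $p$, add a copy that keeps only the transitions of priority at most $p$ and marks those of priority $p$. Every transition of the unmarked copy may also lead to its target in any other copy. This preserves the language.

Given a Markov chain, stay in the unmarked copy until the product of the chain with the deterministic automaton is in a bottom component. If the highest priority $p$ there is even, move to copy $p$. This accepts almost every generated word of the language. Finally, make the automaton state based. ∎

**Corollary 4.2.** *The problems of Theorem 3.1 are in EXPTIME.*

**Proof.** Problem 1 is covered by Theorem 2.1. For an input with $n$ states, the answer to Problem 2 is positive if $k\ge n$, and the answer to Problem 3 is positive if $k\ge 2n(d+1)$. Otherwise there are exponentially many candidates, each of polynomial size. For each, test equivalence in polynomial space and the GFM property by Theorem 2.1. ∎

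## 5 EXPTIME Hardness

### 5.1 Codes and Traps

All Markov chains in our lower bounds have the same shape. A *code* is a finite, non-empty, prefix-free set $R$ of non-empty words that have the same first letter.

The states of the chain $\mathcal M_R$ are the non-empty prefixes of words in $R$, each labelled with its last letter. The prefix of length one is initial. From a proper prefix, the chain moves uniformly to one of its one-letter extensions. From a word of $R$, it moves to the initial state. All words it generates are in $R^\omega$.

Given an automaton, consider the graph of pairs $(u,q)$, where $u$ is a proper prefix of a word in $R$ and $q$ is a state. If $(q,a,q')$ is a transition and $ua$ is a prefix of a word in $R$, there is an $a$-edge from $(u,q)$. It leads to $(\varepsilon,q')$ if $ua\in R$, and to $(ua,q')$ otherwise.

An *$R$-trap* is a non-empty strongly connected subgraph $H$ with three properties.

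- Every vertex $(u,q)$ of $H$ has an $a$-edge in $H$ whenever $ua$ is a prefix of a word in $R$.
- The transitions used by the edges of $H$ form an accepting set.
- For every vertex $(\varepsilon,q)$ of $H$, some word of $R^*$ leads from the initial state to $q$.

**Lemma 5.1.** *A GFM automaton whose language includes $R^\omega$ has an $R$-trap.*

**Proof.** Some strategy produces an accepting run on $\mathcal M_R$ with positive probability. The word and the run trace a path in the graph above. At a vertex $(u,q)$, each possible next letter has probability at least $1/|\Sigma|$, whatever the history. Almost surely, therefore, every vertex visited infinitely often is followed infinitely often by each possible letter. Choose an accepting run with this property. The edges it takes infinitely often form an $R$-trap. ∎

### 5.2 Encoding an Alternating Machine

Fix a language $X$ that is EXPTIME-hard, decidable in time $2^{O(s)}$ on inputs of length $s$, and not decidable in time $O(2^s)$. The disjoint union of a padded EXPTIME-complete language and a language from the time hierarchy theorem has these properties.

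By [5], an alternating Turing machine with binary branching accepts $X$ in linear space. After enlarging its alphabet, we can describe it as follows.

Configurations on an input $z$ of length $s$ are words in $\Gamma^s$, for a fixed alphabet $\Gamma$, and $c_z$ is the initial one. For an existential choice $e\in\{\mathsf l,\mathsf r\}$ and a universal choice $b\in\{0,1\}$, a configuration $c$ has the successor $\mathrm{next}(c,e,b)$. Cell $j$ of the successor depends only on $e$, $b$, and the cells $j-1,j,j+1$ of $c$. A configuration is *accepting* if it starts with a designated letter, which is never overwritten.

Let $W_0$ be the set of accepting configurations, and let
$$W_{t+1}=W_t\cup\{c\mid\exists e\,\forall b:\ \mathrm{next}(c,e,b)\in W_t\},\qquad W=\bigcup_t W_t.$$
Then $z\in X$ if, and only if, $c_z\in W$. The *rank* of $c\in W$ is the least $t$ with $c\in W_t$.

All our reductions are from the complement of $X$, which is also EXPTIME-hard. We ignore finitely many short inputs. Fix $z$ and a parameter $m$ with $2\le m\le s$.

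**Lists.** A *list* is a tuple $\lambda=(c_1,\dots,c_{m-1})$ of configurations. Its *expansion* by $e$ is the $m$-tuple
$$\lambda^e=\big(c_2,\dots,c_{m-1},\ \mathrm{next}(c_1,e,0),\ \mathrm{next}(c_1,e,1)\big).$$
For $i\in[m]$, the list $\mathrm{step}(\lambda,e,i)$ is obtained by deleting entry $i$ of $\lambda^e$. The *initial* list consists of $m-1$ copies of $c_z$. A list is *final* if all its entries are accepting.

**Blocks.** From now on, $\Sigma$ is the disjoint union of $\Gamma$ and $\{\mathsf l,\mathsf r,0,1,\circ,\hat0,\hat1\}$. A *block* is a word
$$\langle\lambda,e,x,i,y\rangle\;=\;\lambda\; e\; x\;\circ^{i-1}\,\hat y\,\circ^{m-i},$$
where $\lambda$ is a list, $e\in\{\mathsf l,\mathsf r\}$, $x\in\{0,1\}^m$, $i\in[m]$, and $y\in\{0,1\}$. All blocks have the same length $\ell=O(ms)$. We call $i$ the *query* of the block. The block is *true* if $y=x_i$, and *false* otherwise.

A word of $\Sigma^*$ is *valid* if it is a non-empty sequence of blocks such that

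1. the first list is initial and the last list is final;
2. a block that follows $\langle\lambda,e,x,i,y\rangle$ has the list $\mathrm{step}(\lambda,e,i)$; and
3. the blocks are all true or all false.

A valid word is *honest* if its blocks are true and *dishonest* if they are false. Note that the query selects both the bit to be tested and the configuration to be deleted.

**Lemma 5.2.** *One can construct in polynomial time $O(ms)$ complete DFAs, each with $O(ms)$ states, such that a word is valid if, and only if, all of them accept it.*

We call these DFAs *monitors*.

**Proof.** Every monitor counts positions modulo $\ell$ and has a constant amount of further memory. One monitor checks the block format and Condition 1.

For each of the $(m-1)s$ cells of a list, one monitor checks Condition 2 at that cell. Entry $h$ of $\mathrm{step}(\lambda,e,i)$ is entry $h$ of $\lambda^e$ if $h<i$, and entry $h+1$ otherwise. The content of the cell is therefore determined by constantly many letters at fixed positions of the preceding block, and by whether $h<i$.

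For each of the $m^2\le ms$ pairs $(i,i')$, one monitor checks that consecutive blocks with the queries $i$ and $i'$ have the same truth value. It only needs the bits $x_i$ and $x_{i'}$ of each block. Together, these monitors check Condition 3. ∎

A *checker* is an NFA that accepts every honest word and no dishonest word. It is *reliable* if one resolver produces an accepting run on every honest word. We use two checkers.

The deterministic checker $\mathcal D$ tests the first block. It skips $\lambda e$, stores $x$, and deletes the first stored bit on each $\circ$. If $y$ equals the first remaining bit, it moves to an accepting sink. It has $2^{m+1}$ states and is reliable.

The *predictor* $\mathcal P$ counts positions modulo $\ell$. At the position of $e$ in each block, it guesses some $g\in[m]$, and it then stores only $x_g$. If the $g$-th letter after $x$ is $\hat y$ with $y=x_g$, it moves to an accepting sink, its only final state. Otherwise it continues with the next block. It is complete and has $O(m^2s)$ states. It accepts a sequence of blocks if, and only if, one of them is true, so it is a checker.

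**Lemma 5.3.** *If $z\notin X$, then $\mathcal P$ is reliable, with a finite memory resolver.*

**Proof.** After reading $\lambda e$, the resolver guesses the position $g$ of an entry of $\lambda^e$ outside $W$, if there is one.

If $\lambda$ has an entry outside $W$, then so has $\lambda^e$: either this entry is retained, or it is expanded and one of its two successors is outside $W$. If the query $i$ differs from $g$, the chosen entry survives in $\mathrm{step}(\lambda,e,i)$.

The initial list has an entry outside $W$, and a final list has none. On a valid word, the guess therefore equals the query in some block. If the word is honest, this block is true and the run accepts. ∎

**Lemma 5.4.** *If $z\in X$, there is a finite non-empty set $T$ of honest words with the following properties.*

1. *If a possibly empty sequence $u$ of blocks is a proper prefix of a word in $T$, then there are $\lambda$ and $e$ such that $u\langle\lambda,e,x,i,x_i\rangle$ is a prefix of a word in $T$ for all $x\in\{0,1\}^m$ and $i\in[m]$.*
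2. *Every resolver of $\mathcal P$ fails to accept some word of $T$.*

**Proof.** Let $\lambda$ be a list with all entries in $W$, and let $r$ be the rank of its first entry. Fix a choice $e(\lambda)$ for which both successors of this entry have rank at most $\max(r-1,0)$.

Start with the initial list and always choose $e(\lambda)$. Whatever the queries, all entries remain in $W$. Within any $m-1$ consecutive steps, every entry present at their start is expanded or deleted. Hence the highest rank in the list drops every $m-1$ steps until it is zero, and a final list appears after boundedly many steps.

Let $T$ consist of the honest words in which every block has $e=e(\lambda)$ and only the last list is final. This set is finite and non-empty. It satisfies (1), because $x$ and $i$ are unconstrained.

For (2), use (1) to build a word of $T$ block by block, always with a query different from the resolver's guess. ∎

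Whenever $z\in X$, we let $T$ denote this set. All its words start with the first letter of $c_z$.

### 5.3 Minimising GFM Automata

Let $\#$ be a new letter. We call the words $u_r\in\Sigma^*$ the *rounds* of $u_1\#u_2\#u_3\#\cdots$. Let $L$ consist of the words of this form that have

> infinitely many invalid rounds, or only finitely many dishonest rounds.

For a checker $\mathcal N$, the Büchi automaton $\mathcal A(\mathcal N)$ is the disjoint union of the monitors and $\mathcal N$. It starts in the initial state of the first monitor. Its transitions on $\Sigma$ are unmarked, and it has the following transitions on $\#$.

- From every monitor state, there are transitions to the initial states of all monitors and of $\mathcal N$. They are marked if, and only if, their source is non-final.
- From every final state of $\mathcal N$, there is a marked transition to the initial state of $\mathcal N$.

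**Lemma 5.5.** *$\mathcal A(\mathcal N)$ recognises $L$. If $\mathcal N$ is reliable, then $\mathcal A(\mathcal N)$ is GFM.*

**Proof.** An accepting run reads infinitely many $\#$. If it stays in the monitors, it finds infinitely many invalid rounds. If it enters $\mathcal N$, no later round is dishonest.

Conversely, a word with infinitely many invalid rounds is accepted by guessing a suitable monitor for each round after the first. In every other word of $L$, almost all rounds are honest, and a run that enters $\mathcal N$ late enough accepts.

Now let $\mathcal N$ be reliable, and consider a Markov chain. Stay in the monitors until the chain is in a bottom component. Let $U$ be the set of $u\in\Sigma^*$ such that $\#u\#$ labels a path in this component. Almost surely, all but finitely many rounds are in $U$, and every word of $U$ is a round infinitely often.

- If $U$ contains an invalid word, always choose a monitor that rejects it.
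- If $U$ is non-empty and all its words are honest, enter $\mathcal N$ at the next $\#$ and apply its resolver to each round.

In both cases, the run is almost surely accepting. In the remaining cases, $U$ is empty, or it contains a dishonest word and no invalid one. The generated word is then almost surely outside $L$. Theorem 2.1 gives the claim. ∎

The next lemma applies the counting argument for the index problem of one-way communication, once per block.

**Lemma 5.6.** *If $z\in X$, every GFM automaton for $L$ has at least $2^m$ states, whatever its acceptance condition.*

**Proof.** Suppose that one has fewer states. The set $R=\{u\#\mid u\in T\}$ is a code with $R^\omega\subseteq L$. By Lemma 5.1, the automaton has an $R$-trap $H$. Fix a vertex $(\varepsilon,q)$ of $H$.

Starting with $u=u'=\varepsilon$ and $p=q$, we extend two sequences of blocks while maintaining the following invariant.

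- The pair $(u,p)$ is a vertex of $H$.
- The word $u'$ has the same lists, choices $e$, and queries as $u$, and all its blocks are false.
- The automaton can read $u'$ from $q$ to $p$, using only transitions that occur in $H$.

Suppose that $u\notin T$, and take $\lambda$ and $e$ from Lemma 5.4(1). For every $x\in\{0,1\}^m$, the trap has a path labelled $\lambda ex$ from $(u,p)$ to some vertex $(u\lambda ex,p_x)$. As there are fewer than $2^m$ states, $p_x=p_{x'}$ holds for some $x\ne x'$.

Choose $i$ with $x_i\neq x'_i$, and put $y=x_i$. From $(u\lambda ex,p_x)$, follow a path of $H$ labelled $\circ^{i-1}\hat y\circ^{m-i}$, and let its last state be the new $p$. Append the true block $\langle\lambda,e,x,i,y\rangle$ to $u$, and the false block $\langle\lambda,e,x',i,y\rangle$ to $u'$. Since $p_x=p_{x'}$, the invariant is preserved.

As $T$ is finite, we eventually reach $u\in T$. Then $u'$ is dishonest. Follow a $\#$-edge from $(u,p)$ to a vertex $(\varepsilon,q')$. From there, take a path through all edges of $H$ back to $(\varepsilon,q)$. Its label $w$ is in $R^*$.

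The automaton thus has a closed walk at $q$ that is labelled $u'\#w$ and uses exactly the transitions of $H$. It therefore accepts $w_0(u'\#w)^\omega$ for some $w_0\in R^*$. This word has no invalid round and infinitely many dishonest ones, so it is not in $L$, a contradiction. ∎

Let $\mathcal A_{z,m}$ be the state based version of $\mathcal A(\mathcal D)$. Applying Lemma 5.5 to $\mathcal D$ and $\mathcal P$, and using Lemmas 5.3 and 5.6, we get the following gap.

**Corollary 5.7.** *$\mathcal A_{z,m}$ is a GFM Büchi automaton over a fixed alphabet. Its number $n$ of states satisfies $2^m\le n=O(2^m+m^2s^2)$, and it can be constructed in time polynomial in $n$. Moreover:*

- *if $z\notin X$, then $\mathrm{opt}(\mathcal A_{z,m})=O(m^2s^2)$;*
- *if $z\in X$, then $\mathrm{opt}_*(\mathcal A_{z,m})\ge 2^m$.* ∎

**Proof of hardness for Problem 2.** Take $m=\lceil3\log_2s\rceil$ and $k=2^m-1$. Then $\mathcal A_{z,m}$ has size polynomial in $s$, and $m^2s^2=o(2^m)$. For large $s$, the instance is positive if, and only if, $z\notin X$. ∎

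**Proof of Theorem 3.2.** Suppose that such an algorithm exists. Choose a constant $d\ge1$ such that constructing $\mathcal A_{z,m}$ and running the algorithm on it takes time $O(n^d)$ on a Turing machine. Put $m=\lfloor s/(2d)\rfloor$. Then $n=\Theta(2^m)$ and $m^2s^2=\Theta(\log^4n)$.

If $z\in X$, the output is at least $2^m$. If $z\notin X$, it is at most $f(n)\cdot O(\log^4n)=o(n)$, which is below $2^m$ for large $s$. This decides $X$ in time $O(2^{s/2})$, contrary to the choice of $X$. ∎

### 5.4 Recognising GFM Automata

In Sections 5.4 and 5.5, we set $m=2$ and add $\mathcal D$, completed by a rejecting sink, to the monitors. The monitors then jointly accept exactly the honest words.

Let $\mathcal B$ be the disjoint union of the monitors, $\mathcal P$, and a new initial state $\iota$. The state $\iota$ has the outgoing transitions of the initial states of all these components. The alphabet of $\mathcal B$ is $\Sigma$, and its states are of three kinds.

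- *Winning* states are $\iota$, the non-final monitor states, and the sink of $\mathcal P$.
- *Neutral* states are the final monitor states.
- *Losing* states are the other states of $\mathcal P$.

A resolver *wins* or *loses* on a finite word if its run ends in a state of that kind.

**Lemma 5.8.**

1. *Every word of $\Sigma^*$ has a run of $\mathcal B$ that ends in a winning state.*
2. *If $z\notin X$, then for every non-empty $U\subseteq\Sigma^*$ there is a resolver that wins on some word of $U$ and loses on none.*
3. *If $z\in X$, then every resolver that wins on some word of $T$ loses on another.*

**Proof.** (1) The empty word ends in $\iota$. An honest word is accepted by $\mathcal P$. Every other word is rejected by a monitor.

(2) If all words of $U$ are honest, enter $\mathcal P$ and use Lemma 5.3. Otherwise, enter a monitor that rejects a word of $U$.

(3) The words of $T$ have the same first letter, so the resolver enters the same component on all of them. In a monitor, all of them end in neutral states. In $\mathcal P$, Lemma 5.4(2) applies. ∎

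**Proof of hardness for Problem 1.** Add a state $\top$ to $\mathcal B$, with self-loops on all letters of $\Sigma\cup\{\#\}$. Its loop on $\#$ is the only marked transition. On $\#$, winning states move to $\top$, neutral states move to $\iota$, and losing states block.

This automaton is limit deterministic. By Lemma 5.8(1), it accepts exactly the words with infinitely many $\#$. We show that it is GFM if, and only if, $z\notin X$.

Let $z\notin X$, and consider a Markov chain. Follow monitors until a $\#$ has been read in a bottom component. On almost every generated word of the language, this eventually happens.

For a state $v$ of this component with label $\#$, let $U_v\subseteq\Sigma^*$ be the non-empty set of words $u$ such that $u\#$ can be generated after $v$. In a round that starts after $v$, use the resolver that Lemma 5.8(2) provides for $U_v$. The run never blocks, and every round almost surely ends. As there are finitely many $v$, the probability of winning a round is bounded away from zero. Hence $\top$ is reached almost surely, and the automaton is GFM.

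Let $z\in X$, and consider $\mathcal M_R$ for $R=\{u\#\mid u\in T\}$. All words it generates are in the language. Let $\delta>0$ be the least probability of a word of $T$ in a round. The product is a finite MDP, so it suffices to consider deterministic strategies. Given the earlier rounds, such a strategy acts as a resolver in the current round.

Let $w_r$ and $l_r$ be the probabilities that the first $r-1$ rounds end in neutral states and that round $r$ is won or lost, respectively. Lemma 5.8(3) gives $l_r\ge\delta w_r$. These events are pairwise disjoint, so the acceptance probability is $\sum_rw_r\le1/(1+\delta)<1$. The automaton is not GFM. ∎

### 5.5 Deterministic Input

We now define a language with a small deterministic automaton. The language forces many copies of $\mathcal B$ into every Büchi automaton for it, and our bound $k$ leaves little room for other states. Let $Q$ and $\Delta$ be the states and transitions of $\mathcal B$.

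For *tags* $j\in[J]$, with $J$ fixed below, and for $p,q\in Q$, we introduce the opening letters $\mathsf{open}_j$ and $\mathsf{in}_j(p,q)$ and the closing letters $\mathsf{close}_j$ and $\mathsf{out}_j(q)$. A *frame* is an opening letter, followed by a word of $\Sigma^*$, followed by a closing letter. Its *base priority* does not depend on the tags:

| Frame, with tags omitted | Base priority |
|---|---|
| $\mathsf{open}\ u\ \mathsf{close}$, for $u\in\Sigma^*$ | 2 |
| $\mathsf{open}\ \mathsf{out}(r)$ | 1 if $r=\iota$, otherwise 3 |
| $\mathsf{in}(p,q)\ \mathsf{out}(r)$ | 1 if $r=p$, otherwise 3 |
| $\mathsf{in}(p,q)\ a\ \mathsf{out}(q)$, for $a\in\Sigma$ | 1 if $(p,a,q)\in\Delta$, otherwise 3 |
| $\mathsf{in}(p,q)\ \mathsf{close}$ | 2 if $p$ is winning, 1 if neutral, 3 if losing |
| every other frame | 4 |

The *priority* of a frame is its base priority, except that 1 and 2 become 3 if the two tags differ. Let $K$ consist of the infinite sequences of frames in which the highest priority that occurs infinitely often is even.

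A deterministic parity automaton for $K$ stores the opening letter, the first letter from $\Sigma$, and whether a second one has occurred. It emits the priority of the frame on the closing letter and priority 1 elsewhere, and it blocks on malformed input. Its size is polynomial in $J$ and $|Q|$.

Whether a frame has priority 4 does not depend on the tags. The same construction without tags therefore gives a deterministic state based Büchi automaton $\mathcal G$ for the sequences of frames in which priority 4 occurs infinitely often. Its number $|\mathcal G|$ of states is independent of $J$. Put
$$C=|\mathcal G|+2,\qquad J=2C+1,\qquad k=J|Q|+C.$$

**Lemma 5.9.** *If $z\notin X$, then $K$ has a state based GFM Büchi automaton with $k$ states.*

**Proof.** Add to $\mathcal G$ the states $Q\times[J]$, a non-final state $h_0$, and a final state $h_1$. Add the following transitions.

- From $h_0$, $h_1$, and the states of $\mathcal G$ between frames, $\mathsf{open}_j$ leads to $(\iota,j)$, and $\mathsf{in}_j(p,q)$ leads to $(p,j)$.
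- For $(p,a,q)\in\Delta$, the letter $a$ leads from $(p,j)$ to $(q,j)$.
- From $(p,j)$, the letter $\mathsf{out}_j(p)$ leads to $h_0$. The letter $\mathsf{close}_j$ leads to $h_1$ if $p$ is winning, and to $h_0$ if $p$ is neutral.

By the table, a frame read through the new states never has priority 3, and it has priority 2 or 4 if it ends in $h_1$. Conversely, every frame of priority 1 can be read to $h_0$. By Lemma 5.8(1), every frame of priority 2 can be read to $h_1$. The automaton therefore recognises $K$.

Given a Markov chain, stay in $\mathcal G$ until a closing letter has been read in a bottom component. We need only consider components that produce a word of $K$ with positive probability. In such a component, all paths respect the frame format, and the highest priority of a frame is 4 or 2. If it is 4, stay in $\mathcal G$. If it is 2, use the new states as follows.

After $\mathsf{in}_j(p,q)$, the chain can only continue with $\mathsf{out}_j(p)$, with $\mathsf{close}_j$ if $p$ is not losing, or with $a\ \mathsf{out}_j(q)$ for some $(p,a,q)\in\Delta$. In the last case, move to $(q,j)$.

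After a chain state $v$ with label $\mathsf{open}_j$, let $U_v\subseteq\Sigma^*$ be the set of words $u$ such that $u\ \mathsf{close}_j$ can follow. The only other possible continuation is an immediate $\mathsf{out}_j(\iota)$. If $U_v$ is non-empty, use its resolver from Lemma 5.8(2).

This run never blocks. Since the component has a frame of priority 2, either it has a frame $\mathsf{in}_j(p,q)\,\mathsf{close}_j$ with $p$ winning, or some $U_v$ is non-empty. In both cases, some finite path of the component makes the run visit $h_1$. Almost surely, this path is taken infinitely often. ∎

**Lemma 5.10.** *If $z\in X$, then $K$ has no GFM Büchi automaton with at most $k$ states, even with acceptance on transitions.*

**Proof.** Suppose that $\mathcal E$ is such an automaton. We identify copies of $\mathcal B$ in $\mathcal E$ and then find a trap that relies on them.

*Anchors.* Let $\tau$ be the concatenation of all frames $\mathsf{in}_j(p,q)\,\mathsf{out}_j(p)$. They all have priority 1. Let $\gamma=\mathsf{open}_1\,\mathsf{close}_1$, which has priority 2.

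An accepting run on $(\tau^k\gamma)^\omega$ contains a closed walk $Z$ that is labelled by a power of $\tau^k\gamma$ and has a marked transition. As $\mathcal E$ has at most $k$ states, $Z$ contains a closed walk $Y$ labelled by a positive power of $\tau$. Call the states that $Y$ visits between frames *anchors*. They have the following property.

> $(*)$ Let a sequence of frames, none of priority 4, label a walk from an anchor to an anchor. Then none of these frames has priority 3. If all have priority 1, the walk has no marked transition.

To see this, close the walk along $Y$, which adds only frames of priority 1. If it has a frame of priority 3, alternate it forever with a traversal of $Z$. If it has only frames of priority 1 and a marked transition, repeat it forever. Anchors are reachable by sequences of frames, so in either case $\mathcal E$ would accept a word outside $K$.

*Types.* Let $S(p,j)$ be the set of states that $Y$ visits in the middle of a frame $\mathsf{in}_j(p,q)\,\mathsf{out}_j(p)$, for any $q$. These $J|Q|$ sets are non-empty. They are also pairwise disjoint. Otherwise, a frame $\mathsf{in}_j(p,q)\,\mathsf{out}_{j'}(p')$ with $(p,j)\neq(p',j')$ would connect two anchors, although it has priority 3.

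Since $k=J|Q|+C$, at most $C$ of the sets have more than one element. If $S(p,j)=\{\xi\}$, we say that $\xi$ has *type* $p$ and tag $j$. For every $q$, such a state is entered from an anchor by $\mathsf{in}_j(p,q)$. It leads to an anchor by $\mathsf{out}_j(p)$. At least $J|Q|-C$ states have a type, so at most $2C$ have none.

*A trap with typed states.* For each $j$, the code $R_j=\{\mathsf{open}_j\,u\,\mathsf{close}_j\mid u\in T\}$ satisfies $R_j^\omega\subseteq K$. Let $H_j$ be an $R_j$-trap. Its *inner states* are the states in its vertices $(u,\xi)$ with $u\ne\varepsilon$.

Suppose that $H_j$ and $H_{j'}$ share an inner state, with $j\neq j'$. Take a closed walk through all edges of each trap, and splice the two walks at this state, in the middle of a frame of each. The result is a reachable closed walk with a marked transition. All its frames have the form $\mathsf{open}\,u\,\mathsf{close}$, and two of them have differing tags. Repeating it makes $\mathcal E$ accept a word with highest recurring priority 3, which is impossible.

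The traps therefore have disjoint sets of inner states. As $J>2C$, we can fix $j$ such that all inner states of $H_j$ have a type.

*The trap follows $\mathcal B$.* Consider an edge of $H_j$ that reads $a\in\Sigma$, from a state of type $p$ to a state of type $q$. Let $j_1$ and $j_2$ be the tags of these states. The frame $\mathsf{in}_{j_1}(p,q)\,a\,\mathsf{out}_{j_2}(q)$ has priority 1 or 3, and it connects two anchors through this transition. By $(*)$, we have $(p,a,q)\in\Delta$, and the transition is unmarked.

Every other edge of $H_j$ belongs to a pair of consecutive edges labelled $\mathsf{close}_j\,\mathsf{open}_j$. Let such a pair lead from type $p$ with tag $j_1$ to type $q$ with tag $j_2$. The two frames
$$\mathsf{in}_{j_1}(p,p)\,\mathsf{close}_j\quad\text{and}\quad\mathsf{open}_j\,\mathsf{out}_{j_2}(q)$$
together connect two anchors through this pair, and neither has priority 4. By $(*)$, the state $p$ is not losing and $q=\iota$. Moreover, if $p$ is neutral, both transitions are unmarked.

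The trap contains a marked transition. Hence one of its $\mathsf{close}_j$-edges starts in a state of winning type. Trace a path back from this edge to a vertex $(\mathsf{open}_j,\xi)$; the state $\xi$ has type $\iota$. By the first property of traps, this path extends to a choice of paths from $(\mathsf{open}_j,\xi)$, one for each word of $T$, that agree on common prefixes.

The types along these paths define a resolver of $\mathcal B$ on $T$. It wins on one word. It loses on none, because every path is followed by a $\mathsf{close}_j$-edge. This contradicts Lemma 5.8(3). ∎

Lemmas 5.9 and 5.10 show that Problem 3 is EXPTIME-hard. This completes the proof of Theorem 3.1.

### 5.6 Related Classes

The lower bounds do not depend on the restriction to finite MDPs, or on letting strategies see their states. A parity automaton is *stochastically resolvable* [9] if one randomised finite memory resolver almost surely produces an accepting run on each word of its language. Such an automaton is GFM, because this resolver can run alongside any strategy for an MDP.

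**Corollary 5.11.** *Let $\mathfrak C$ be a class of GFM parity automata that contains all stochastically resolvable ones. Membership in $\mathfrak C$ is EXPTIME-hard. So is the question whether a given automaton in $\mathfrak C$ has an equivalent one in $\mathfrak C$ with at most $k$ states.*

**Proof.** Return to the setting of Section 5.3, with $m=\lceil4\log_2s\rceil$. For a complete checker $\mathcal N$, let $\mathcal A'(\mathcal N)$ run one monitor and $\mathcal N$ in parallel. On $\#$, it restarts $\mathcal N$ and chooses a new monitor.

Transitions on $\Sigma$ have priority 1. A transition on $\#$ has priority 4 if the monitor rejects the round. Otherwise, it has priority 2 if the run of $\mathcal N$ accepts the round, and priority 3 if it does not. As in Lemma 5.5, the language is $L$.

Suppose that $\mathcal N$ is reliable with finite memory. Use its resolver in every round, and draw the monitors uniformly and independently. On a word with infinitely many invalid rounds, priority 4 almost surely occurs infinitely often. On every other word of $L$, almost all rounds end with priority 2. Thus $\mathcal A'(\mathcal N)$ is stochastically resolvable.

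Hence $\mathcal A'(\mathcal D)$, with $\mathcal D$ completed, is always in $\mathfrak C$. For large $s$, the automaton $\mathcal A'(\mathcal P)$ has $O(m^4s^3)<2^m$ states, and it is in $\mathfrak C$ if $z\notin X$. If $z\in X$, then by Lemma 5.6 no automaton for $L$ with fewer than $2^m$ states is in $\mathfrak C$. ∎

For an alternating automaton, consider the game in which Adam supplies letters and resolves conjunctions, while Eve resolves disjunctions. The automaton is *$\exists$-GFG* [4] if Eve can ensure that the resulting path is accepting whenever the word is in the language.

**Corollary 5.12.** *Deciding whether an alternating Büchi automaton is $\exists$-GFG is EXPTIME-complete.*

**Proof.** The upper bound is proved in [4]. For hardness, let the initial state branch universally into $\mathcal P$ and the monitors of Section 5.4. Their final states move on $\#$ to a sink, which is the only accepting state of the new automaton. The language consists of the words that start with an honest word followed by $\#$.

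If Adam enters a monitor, the path is accepting on every word of the language. If he enters $\mathcal P$ and $z\notin X$, Eve wins by Lemma 5.3. If $z\in X$, Lemma 5.4(2) gives, for each of her strategies, a word $u\in T$ such that Adam wins by entering $\mathcal P$ and playing $u\#^\omega$. ∎

## 6 Discussion

The NP upper bound of [15] rests on the fact that a given GFG automaton lets one validate an equivalent candidate by a simulation game. For GFM automata, a reference automaton does not help in this way. Validation is EXPTIME-hard even for a fixed language with a two-state deterministic Büchi automaton. In particular, every polynomial time test that accepts only GFM automata must reject some of them, so there is no efficient counterpart to the two-token characterisation of GFG automata [12].

Moving acceptance from states to transitions changes the complexity for GFG Co-Büchi automata [2, 15], but has no such effect here. The gap of Corollary 5.7 separates state based Büchi automata on one side from arbitrary acceptance conditions on the other.

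Three questions remain. First, our reduction from deterministic automata uses a growing alphabet and an exact state count, so it leaves open how well one can approximate from a deterministic input. Second, this input uses four priorities, and deterministic Büchi or Co-Büchi inputs may be easier. Third, Corollary 5.11 gives only a lower bound for recognising stochastically resolvable parity automata, a problem left open in [9].
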